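# Cubic relation between chiral and spin correlations in the one-dimensional Heisenberg spin glass with power-law interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rigorously the Heisenberg spin-glass chain whose random couplings decay as $r^{-\sigma}$. For every $\sigma\ge1$ and every $T>0$, we prove that the spin-glass and chiral-glass correlations are asymptotic to positive multiples of $r^{-2\sigma}$ and $r^{-6\sigma}$. Both susceptibilities are finite, and the chiral transition reported numerically at $\sigma=1$ does not exist. The same laws hold just below $\sigma=1$, down to temperatures of order $\sqrt{(1-\sigma)|\log(1-\sigma)|}$. For all $\sigma>5/6$ they hold wherever the spin overlap and the self-overlap have a finite thermodynamic response.

Whether the spin and the chirality of a Heisenberg spin glass (SG) freeze together is a long-standing question. Kawamura proposed that a chiral-glass (CG) transition comes first on cooling, $T_{CG}>T_{SG}$ [1]. The chain with random power-law couplings [2] is a natural testing ground, because its exponent $\sigma$ plays the role of a tunable dimension.

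From simulations of this chain, Viet and Kawamura concluded that the two orderings decouple for $0.8\lesssim\sigma\lesssim1.1$ [3]. At $\sigma=1$ they estimated $T_{CG}\simeq0.045$ and $T_{SG}=0$. Sharma and Young simulated a diluted version and favored $T_{CG}=0$ at $\sigma=1$, but their fits also gave $T_{CG}>T_{SG}$ at $\sigma=0.85$ [4].

The rigorous results known to us do not decide the matter. Fröhlich and Zegarliński obtained $r^{-2\sigma}$ decay of mean-square correlations at high temperature [5]. Campanino, Olivieri and van Enter proved absence of a transition, with cluster properties, for Ising spins at $\sigma>1$ [6]. Spin-wave bounds exist for vector spin glasses [7], but proper rotations leave the chirality unchanged. For Ising spins, low-temperature order has recently been proved for $1/2<\sigma<1$ [8], and renormalization arguments predict $T_{SG}\propto\sqrt{1-\sigma}$ [2,9]. For ferromagnetic chains, sharp decay follows from correlation inequalities [10] that are unavailable here.

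In this paper we determine the exact long-distance form of both correlations, in a region that includes all temperatures at the marginal point $\sigma=1$. We first bound the large deviations of the spin overlaps. We then show that this information, which does not involve the chirality, forces the chiral correlation to decay as the cube of the spin correlation.

The model is that of Ref. [3]. Unit vectors $S_i\in\mathbb R^3$ on a ring of $L$ sites have the energy
$$
\mathcal H=-\sum_{i<j}J_{ij}\,S_i\cdot S_j .
$$
The $J_{ij}$ are independent centered Gaussians of variance $C_L^2r_{ij}^{-2\sigma}$, where $\sigma>1/2$, $r_{ij}=(L/\pi)\sin(\pi|i-j|/L)$ and $C_L^2=L/\sum_{i<j}r_{ij}^{-2\sigma}$. Put $\beta=1/T$ and $K_{ij}=\beta J_{ij}$, and let $v_{ij}=v(|i-j|)$ be the variance of $K_{ij}$. An *open chain* is an interval with free ends and the limiting variances $u(d)=\beta^2d^{-2\sigma}/\zeta(2\sigma)$.

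Thermal and disorder averages are written $\langle\cdot\rangle$ and $[\cdot]$. The averaged law of the replicas $S^1,S^2,\dots$ is $\nu=[\langle\cdot\rangle]$, and $\nu_m$ is this law for the open chain of length $m$. With the chirality $\kappa_i=S_{i+1}\cdot(S_i\times S_{i-1})$, set
$$
G_{SG}(r)=[\langle S_0\cdot S_r\rangle^2],\qquad G_{CG}(r)=[\langle\kappa_0\kappa_r\rangle^2].
$$
The corresponding susceptibilities and finite-size correlation lengths are
$$
\chi(k)=\sum_rG(r)\cos kr,\qquad
\xi=\frac1{2\sin(\pi/L)}\Big(\frac{\chi(0)}{\chi(2\pi/L)}-1\Big)^{1/(2\sigma-1)} .
$$

The spin overlap tensors of a set $I$ are
$$
Q_I^{ab}=\sum_{i\in I}\phi_i^{ab},\qquad \phi_i^{ab}=S_i^a\otimes S_i^b-\tfrac13\delta_{ab}\mathbb 1 .
$$
We omit $I$ for the whole system. Thus $Q^{12}$ is the usual overlap, and $Q^{11}$ is the traceless self-overlap, or quadrupole moment. We use the Frobenius product "$:$" and its norm, so that $|\phi_i^{ab}|\le1$.

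Our paramagnetic condition is the following.

**(P)** There are $\eta\in(0,1)$ and $\tau>0$, with $\eta>1-\sigma$ and $\tau>2-2\sigma$, such that for all large $m$
$$
\nu_m\big(|Q^{ab}|>m^{1-\eta}\big)\le e^{-m^\tau},\qquad ab=11,\,12. \tag{1}
$$

For the open chain $[-\rho,\rho]$, define
$$
M_1(\rho)=\sum_i[\langle S_0\cdot S_i\rangle^2],\qquad
M_3(\rho)=\sum_{i,j,k}[\langle\kappa_0\,S_i\cdot(S_j\times S_k)\rangle^2].
$$

**Theorem 1.** *Assume (P). Then $M_1(\rho)$ and $M_3(\rho)$ have limits $M_1,M_3\in(0,\infty)$. For some $c>0$, uniformly in $L\ge2r$,*
$$
G_{SG}(r)=\frac{M_1^2}{9}\,v(r)\,\big(1+O(r^{-c})\big),\qquad
G_{CG}(r)=\frac{M_3^2}{216}\,v(r)^3\,\big(1+O(r^{-c})\big). \tag{2}
$$

To say where (P) holds, put $\bar\beta=\max(\beta,2)$. For a $3\times3$ matrix $h$, define on the ring
$$
f^{ab}(h)=\limsup_{L\to\infty}\frac1L\big[\log\langle e^{h:Q^{ab}}\rangle\big],\qquad
\tilde f^{ab}(h)=\limsup_{L\to\infty}\frac1L\log\big[\langle e^{h:Q^{ab}}\rangle\big].
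$$

**Theorem 2.** *Condition (P) holds in each of the following cases.*

1. *$\sigma\ge1$ and $T>0$.*
2. *$0<1-\sigma\le c_0/(\bar\beta^2\log\bar\beta)$, where $c_0>0$ is an absolute constant.*
3. *$5/6<\sigma<1$, and $f^{11}(h)$ and $f^{12}(h)$ are $O(|h|^2)$ as $h\to0$.*
4. *$3/4<\sigma<1$, and $\tilde f^{11}(h)$ and $\tilde f^{12}(h)$ are $O(|h|^2)$ as $h\to0$.*

These results apply directly to the quantities measured in Ref. [3]. By (2), both susceptibilities $\chi(0)$ stay between positive constants. Moreover,
$$
\chi(0)-\chi(2\pi/L)\asymp L^{-2}\sum_{r\le L/2}r^2G(r).
$$
Since $6\sigma>3$, it follows that
$$
\xi_{CG}/L\asymp L^{-2/(2\sigma-1)} . \tag{3}
$$
Likewise $\xi_{SG}/L\to0$, at the rate $L^{-1}$ when $\sigma<3/2$.

Define $T_{SG}$ or $T_{CG}$ as the supremum of the temperatures at which the corresponding $\chi(0)$ is unbounded or $\xi/L\not\to0$, and as zero if there are none. Cases 1 and 2 then give, with no hypothesis,
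$$
T_{CG}=T_{SG}=0\quad(\sigma\ge1),\qquad
T_{CG},\,T_{SG}\le C\sqrt{(1-\sigma)\log\tfrac1{1-\sigma}}\quad(\sigma\uparrow1). \tag{4}
$$

We begin the proofs with some geometry. Below, $C$ and $c$ are positive constants that may change from line to line. Put $\alpha_0=\max(2-2\sigma,0)$ and take any $\alpha\in(\alpha_0,1)$. Direct summation gives
$$
\sum_{i\in I,\,j\notin I}v_{ij}=O(|I|^\alpha),\qquad \sum_j|v_{ij}-u(d_{ij})|=O(L^{\alpha-1}), \tag{5}
$$
where $I$ is an interval and $d_{ij}$ is the distance along the ring. The first bound also holds for $u$.

To a set $E$ of bonds we associate the observable
$$
R_E^{ab}=\sum_{ij\in E}v_{ij}\,\phi_i^{ab}:\phi_j^{ab}
=\sum_{ij\in E}v_{ij}\big\{(S_i^a\cdot S_j^a)(S_i^b\cdot S_j^b)-\tfrac13\delta_{ab}\big\},
$$
with $u$ in place of $v$ on open chains.

We shall divide the system into consecutive *blocks* with lengths in $[\ell,2\ell]$. A *link* is the set of bonds between two distinct nonadjacent blocks. Take two blocks of lengths $X$ and $Y$, and let $A_x$ and $B_y$ be the partial sums of $\phi^{ab}$ from one end of each. For the bonds between them, summation by parts gives
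$$
\begin{aligned}
R^{ab}={}&\sum_{x<X,\,y<Y}\nabla_1\nabla_2v_{xy}\,A_x:B_y-\sum_{x<X}\nabla_1v_{xY}\,A_x:B_Y\\
&-\sum_{y<Y}\nabla_2v_{Xy}\,A_X:B_y+v_{XY}\,A_X:B_Y .
\end{aligned} \tag{6}
$$
At distance $d$, the $j$th differences of $v$ are $O(v(d)d^{-j})$, and likewise for $u$. A link $E$ of total variance $V_E$ therefore satisfies
$$
|R_E^{ab}|\le CV_E\,\ell^{-2}\max_x|A_x|\,\max_y|B_y| . \tag{7}
$$
This constant is absolute for $\sigma\le1$.

We need two ways of comparing systems. The first charges the full variance of the bonds that are changed.

**Lemma 1.** *Let $n$ replicas be drawn from random probability measures, not necessarily equal. Add to all of them the same independent centered Gaussian bonds, of total variance $\Lambda$. The laws $\nu_0$ before and $\nu$ after satisfy*
$$
\nu(\mathcal A)\le e^{C_n\Lambda}\nu_0(\mathcal A)^{1/2},\qquad \nu_0(\mathcal A)\le e^{C_n\Lambda}\nu(\mathcal A)^{1/2}.
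$$

*Proof.* Let $W$ be the added exponent. The density of $\nu$ with respect to $\nu_0$ is $D=\prod_ae^{W(S^a)}/\langle e^W\rangle_{0,a}$. For fixed $S$ we have $[e^{pW(S)}]\le e^{p^2\Lambda/2}$. Jensen's inequality gives the same bound for $[\langle e^W\rangle_{0,a}^p]$ when $|p|\ge1$. By Hölder's inequality, $\nu_0(D^{\pm2})\le e^{C_n\Lambda}$. Now apply Cauchy–Schwarz to $1_{\mathcal A}\cdot D$ and to $1_{\mathcal A}D^{1/2}\cdot D^{-1/2}$. ∎

Two arbitrary variance profiles can be compared through their minimum. The same bounds then hold with exponent $1/4$ and $\Lambda=\sum|v_{ij}-v'_{ij}|$.

The second comparison charges only $R^{ab}$, which is much smaller in a paramagnet. It uses Ehrhard's inequality [11] in the following form. If $F$ is a convex function of a Gaussian vector and $\Phi$ is the normal distribution function, then $y\mapsto\Phi^{-1}(\mathbb P(F\le y))$ is concave. This route to lower tails is that of Paouris and Valettas, and a second-moment version was given by Bilyk, Neumayer and Ullrich [12].

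**Lemma 2.** *Fix a probability measure $\langle\cdot\rangle_0$ and a function $W_0$ with $|W_0|\le\varepsilon$. Let*
$$
W=W_0+\sum_{ij\in E}\big(K_{ij}S_i\cdot S_j-\tfrac16v_{ij}\big),\qquad Z=\langle e^W\rangle_0,\qquad z=\varepsilon+\sum_{a,b\le2}|R_E^{ab}| .
$$
*For $p\ge1$, the average over these couplings obeys $\mathbb EZ^{-p}\le C_p\langle e^{C_pz}\rangle_0$. Consequently, adding the bonds $E$ to a system with law $\nu_0$ gives, for two-replica events and with $\varepsilon=0$,*
$$
\nu(\mathcal A)\le C\,\nu_0(\mathcal A)^{1/4}\,\nu_0(e^{Cz}). \tag{8}
$$

*Proof.* Put $\hat Z=Z/\mathbb EZ$, which we may assume nonconstant. Let $D=2+\log\mathbb E\hat Z^2$ and $\psi(y)=\Phi^{-1}(\mathbb P(\log\hat Z\le y))$. Since $\log\hat Z$ is convex in the couplings, $\psi$ is concave.

The Paley–Zygmund inequality gives $\mathbb P(\log\hat Z>-1)\ge e^{-D}$, so $\psi(-1)\le2\sqrt D$. Markov's inequality gives $\mathbb P(\log\hat Z>10D)\le e^{-10D}$, so $\psi(10D)\ge3\sqrt D$. By concavity,
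$$
\psi(-1-y)\le2\sqrt D-\frac y{11\sqrt D}\le-\frac y{22\sqrt D}\qquad(y\ge44D).
$$
Integrating this Gaussian tail yields $\mathbb E\hat Z^{-p}\le e^{C_pD}$.

For fixed spins,
$$
\mathbb E\prod_{a\le n}e^{W(S^a)}=\exp\Big\{\sum_{a\le n}W_0(S^a)+\tfrac12\sum_{a,b\le n}R_E^{ab}\Big\}. \tag{9}
$$
Hence $\mathbb EZ\ge\langle e^z\rangle_0^{-1}$ and $\mathbb EZ^2\le\langle e^{2z}\rangle_0$. Jensen's inequality proves the first claim.

For (8), write $\nu(\mathcal A)=[\mathcal NZ^{-2}]$ with $\mathcal N=\langle1_{\mathcal A}e^{W(S^1)+W(S^2)}\rangle_0$. By (9) with $n=4$ and Hölder's inequality, $[\mathcal N^2]\le\nu_0(\mathcal A)^{1/2}\nu_0(e^{16z})^{1/2}$. Cauchy–Schwarz finishes the proof. ∎

The last general tool is a many-point form of the complex rotation of McBryan and Spencer [13]. Divide an open chain with independent centered Gaussian couplings into consecutive cells $1,\dots,N$. Let $V_{xy}$ be the total variance between cells $x$ and $y$.

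Fix an axis. Call a function $\Psi_x$ of two replicas in cell $x$ *charged* if rotating replica 1 of that cell through an angle $\theta$ multiplies it by $e^{iq\theta}$, for a nonzero integer $q$. For $\mu\ne\mu'$, the functions
$$
(S^1_\mu+iS^1_{\mu'})S^2_{\mu''},\qquad(S^1_\mu+iS^1_{\mu'})^2 \tag{10}
$$
are charged about the remaining coordinate axis. Their real and imaginary parts span the entries of $\phi^{12}$ and $\phi^{11}$.

**Lemma 3.** *Let the $\Psi_x$ be charged, with $|\Psi_x|\le1$. Let $f\ge0$ vanish for $|x|\ge D$, where $D\ge1$. Suppose that for every $x_0$*
$$
f(0)-\sum_{x<y}V_{xy}\big\{\cosh\big(4f(x-x_0)-4f(y-x_0)\big)-1\big\}\ge g . \tag{11}
$$
*Then, with $\Theta=\max(Ne^{-g},\sqrt{5ND})$,*
$$
\nu\Big(\Big|\sum_x\Psi_x\Big|>t\Theta\Big)\le e^{2-t/3}.
$$

*Proof.* We may assume $5D\le N$, since otherwise $\Theta>N$. Expand $|\sum_x\Psi_x|^{2k}$ over $2k$-tuples of cells. Call an entry *isolated* if it is farther than $2D$ from all the others.

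Consider a tuple with $j$ isolated entries. Change variables by rotating replica 1 in each cell $x$ through $\theta_x$. The resulting expression is entire in the angles and constant for real angles, so we may take $\theta_x=ih_x$. Let $h$ be the sum of bumps $\pm f$ centered at the isolated entries. Their supports are disjoint and contain no other entry. Choose the signs so that the observable gains a factor at most $e^{-jf(0)}$.

Taking absolute values bounds the term by
$$
e^{-jf(0)}\,\nu\big(e^{\sum_eK_ey_e(S)}\big),\qquad |y_e|\le b_e:=\cosh\Delta_e-1,
$$
where $\Delta_e$ is the difference of $h$ across the bond $e$.

For each fixed $S$, translate $K_e$ by $v_ey_e(S)$ in the Gaussian integral. This replaces the exponential by $e^{\sum v_ey_e^2/2}$. It changes the normalized Gibbs density at $S$ by a factor at most $e^{2\sum v_e|y_e|}$. Therefore
$$
\nu\big(e^{\sum K_ey_e}\big)\le e^{\sum v_e(2b_e+b_e^2/2)}\le e^{\sum v_e(\cosh2\Delta_e-1)} .
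$$
A bond meets at most two bumps, and $\cosh(2x+2y)\le\frac12(\cosh4x+\cosh4y)$. By (11), the term is at most $e^{-jg}$.

To count tuples, join entries within distance $2D$ and choose a rooted spanning forest. There are at most $(2k)^{2k}$ forests. A forest with $j$ singletons has at most $(2k-j)/2$ other trees, so it fits at most $N^j(5ND)^{(2k-j)/2}$ tuples. Thus $\|\sum\Psi_x\|_{2k}\le2k\Theta$. Apply Markov's inequality with $k=\lfloor t/2e\rfloor$. ∎

**Proof of Theorem 2.** We start with case 1, keeping track of constants for use in case 2. In these two cases $C$ and $c$ are absolute.

Take single sites as cells and $f(x)=\gamma\log_+\big(D/(1+|x|)\big)$. Assume $\alpha_0\le1/4$, $\gamma\le1/16$, $D\ge2$ and $D^{\alpha_0}\le e$. We have $u(d)\le\bar\beta^2d^{\alpha_0-2}$ and $\cosh4t-1\le8t^2e^{4|t|}$. Label sites by one plus their distance from $x_0$. The sum in (11) is then at most
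$$
C\bar\beta^2\gamma^2\sum_{1\le x\le D}\ \sum_{y>x}(y-x)^{\alpha_0-2}\Big(\frac yx\Big)^{4\gamma}\log^2\frac yx
\le C\bar\beta^2\gamma^2\sum_{1\le x\le D}x^{\alpha_0-1}\le C_1\bar\beta^2\gamma^2\log D .
$$
We may take $C_1\ge2$. Choose
$$
\gamma=\frac1{2C_1\bar\beta^2},\qquad\eta=\frac\gamma8,\qquad\tau=\frac\eta{100},\qquad D=\sqrt m .
$$
Then (11) holds with $g=2\eta\log m$, and $\Theta\le3m^{1-2\eta}$. Applying Lemma 3 to (10) gives
$$
\nu_m\big(|Q^{ab}|>m^{1-\eta}\big)\le Ce^{-cm^\eta}\qquad(m\ge4,\ m^{\alpha_0}\le e). \tag{12}
$$
For $\sigma\ge1$ we have $\alpha_0=0$, which proves case 1.

For $\sigma<1$, the bound (12) covers only finitely many scales, and we continue by induction. Put $m_0=\bar\beta^{C_2/\eta}$, with $C_2$ a large absolute constant. Since $1/\tau=O(\bar\beta^2)$, the constants, powers of $\bar\beta$ and factors $\log\ell$ met below are all smaller than $\ell^{\tau/100}$ when $\ell\ge m_0$.

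For small $c_0$, the assumption of case 2 gives $\alpha_0\log m_0\le1/4$. Hence $\alpha_0\le\tau/2$, so $\eta$ and $\tau$ are admissible in (P). Also, (12) implies (1) for $m_0\le m\le m_0^4$.

Let $m>m_0^4$, and assume (1) for all lengths in $[m_0,m)$. Put $\ell=\lfloor m^{1/(1+3\eta/2)}\rfloor\ge m_0^3$, and divide the chain into $N\le C\ell^{3\eta/2}$ blocks. Let $\nu_0$ be the law with all links removed. The variance leaving any interval of length at most $2\ell$ is at most
$$
C\bar\beta^2\tau^{-1}\ell^{\tau/2}\le\lambda:=\ell^{0.6\tau}.
$$

Call a block *bad* if some initial segment has $|Q^{ab}|>2\ell^{1-\eta}$ for some $a,b\le2$. Only segments longer than $2\ell^{1-\eta}$ can be responsible, and the induction hypothesis covers their lengths. By Lemma 1, an isolated block is bad with probability at most
$$
C\ell\exp\big(C\lambda-\tfrac12\ell^{(1-\eta)\tau}\big)\le\exp(-\ell^{0.9\tau}).
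$$
Isolating $j$ specified blocks costs variance at most $j\lambda$ and makes them independent. By Lemma 1 again, they are all bad with $\nu_0$-probability at most $\exp(-j\ell^{0.8\tau})$. Expanding a product over blocks, the number $N_{\rm bad}$ of bad blocks satisfies
$$
\nu_0\big(e^{\ell^{0.7\tau}N_{\rm bad}}\big)\le\big(1+e^{\ell^{0.7\tau}-\ell^{0.8\tau}}\big)^N\le2 . \tag{13}
$$

Now restore the links. Use (7) between good blocks and $|R_E^{ab}|\le V_E$ otherwise. The variable in Lemma 2 then obeys
$$
z\le CN\lambda\ell^{-2\eta}+C\lambda N_{\rm bad}\le1+C\lambda N_{\rm bad}.
$$
By (8) and (13),
$$
\nu_m(\mathcal A)\le C\nu_0(\mathcal A)^{1/4}. \tag{14}
$$

It remains to bound $Q^{ab}$ under $\nu_0$. Sum one of the functions (10) over a block, and replace the sum by zero if its modulus exceeds $C\ell^{1-\eta}$. The result is still charged, and good blocks are unaffected. After dividing by $C\ell^{1-\eta}$, apply Lemma 3 with blocks as cells and
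$$
f(x)=\frac{(D-|x|)_+}{80\lambda},\qquad D=\lceil\ell^\tau\rceil .
$$
Only adjacent cells interact, so the sum in (11) is at most $20D\lambda/(80\lambda)^2$. We may thus take $g=D/(160\lambda)\ge\log N$.

With $t=\ell^{2\tau}$, the truncated sums add up to at most $C\ell^{1-\eta+2\tau}\sqrt{ND}\le\ell$, outside probability $e^{2-t/3}$. By (13), $N_{\rm bad}\le t$ outside probability $2e^{-t}$. So, outside $\nu_0$-probability $Ce^{-t/3}$,
$$
|Q^{ab}|\le C\ell^{1+2\tau}\le\ell^{1+\eta/3}\le m^{1-\eta}.
$$
By (14), the exceptional $\nu_m$-probability is at most $Ce^{-\ell^{2\tau}/12}\le e^{-m^\tau}$. This closes the induction and proves case 2.

For cases 3 and 4, let $e_*$ be plus or minus a matrix unit. Let $\mathcal A=\{e_*:Q^{ab}\ge\epsilon L\}$ with $\epsilon$ small, and take $h=c\epsilon e_*$ with $c$ small. We claim that
$$
\nu(\mathcal A)\le e^{-cL\epsilon^k+o(L)},
$$
with $k=4$ in case 3 and $k=2$ in case 4.

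In case 4 this is Chernoff's bound. In case 3, $\log\langle e^{h:Q^{ab}}\rangle$ has mean at most $L|h|\epsilon/4+o(L)$. It is $C\sqrt L$-Lipschitz in the normalized Gaussian couplings. By Gaussian concentration, it exceeds $L|h|\epsilon/2$ with probability at most $e^{-cL\epsilon^4+o(L)}$. Otherwise $\langle1_{\mathcal A}\rangle\le e^{-L|h|\epsilon/2}$. This proves the claim.

Compare the ring of length $L=Nm$ with $N$ independent open chains. By (5) and Lemma 1,
$$
\nu_m(e_*:Q^{ab}\ge\epsilon m)^N\le e^{CNm^\alpha}\,\nu(\mathcal A)^{1/4}.
$$
Take $N$th roots, let $N\to\infty$, and set $\epsilon=m^{-\eta}/3$. The probability in (1) is then at most $18\exp(Cm^\alpha-cm^{1-k\eta})$. We can choose $\eta>1-\sigma$ and $2-2\sigma<\alpha<\tau<1-k\eta$ whenever $(k+2)(1-\sigma)<1$. This gives the two stated ranges. ∎

We now turn to the chirality and assume only (P). Fix
$$
\alpha\in(\alpha_0,\min(\tau,1)),\qquad2\delta=\min(2\eta+2\sigma-2,\,1)>0 .
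$$
From here on, constants may depend on $\sigma$, $T$ and the data in (P).

Call an interval *regular* if the couplings touching it meet three conditions:

- they are common to all replicas;
- they are independent centered Gaussians, independent of all other couplings;
- their variances equal $v_{ij}$ inside the interval and are at most $v_{ij}$ otherwise.

The other couplings are arbitrary and may differ between replicas. Subintervals of a regular interval are regular. By (1), (5) and Lemma 1, a regular interval of length $m\le L/2$ satisfies
$$
\nu\big(|Q_I^{ab}|>m^{1-\eta}\big)\le Ce^{-cm^\tau}. \tag{15}
$$

For a link $E$, let $d_E\ge2$ be the distance between its ends, counted in blocks, and put $\omega_E=\ell^{-2\delta}d_E^{-2\sigma}$. A bond between adjacent blocks is *near* if both its ends are among the $\ell_0$ sites on either side of their junction.

**Lemma 4.** *Consider two regular blocks.*

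*(a) If they form a link $E$, then $\|R_E^{ab}\|_p\le C_p\omega_E$ for every $p<\infty$.*

*(b) If they are adjacent, let $E$ consist of the bonds between them that are not near. For each fixed $\Lambda$, $\nu(e^{\Lambda|R_E^{ab}|})\to1$ as $\ell_0\to\infty$, uniformly in $\ell\ge\ell_0$ and in the rest of the system.*

*Proof.* Let $m_*$ be the largest $x$ with $|A_x|>x^{1-\eta}$ or $|B_x|>x^{1-\eta}$, and zero if there is none. By (15), $\nu(m_*\ge m)\le Ce^{-cm^\tau}$. For $x\le k$,
$$
|A_x|,\,|B_x|\le\bar Q(k):=\max\big(k^{1-\eta},\min(k,m_*)\big).
$$
Part (a) now follows from (7), since $V_E\le C\ell^{2-2\sigma}d_E^{-2\sigma}$.

For (b), number the sites outward from the junction. Subtract from (6) the same identity with $X=Y=\ell_0$, and group the terms by $k=\max(x,y)$. Since $\bar Q$ is increasing, the boundary terms can be absorbed in the resulting sum:
$$
|R_E^{ab}|\le C\sum_{k\ge\ell_0}k^{-2\sigma-1}\bar Q(k)^2
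\le C\ell_0^{-2\delta}+C\min\big(m_*^\alpha,\ m_*^2\ell_0^{-2\sigma}\big).
$$
The claim follows from the tail bound on $m_*$, because $\alpha<\tau$. ∎

The next lemma shows that a corridor without links screens every observable, including rotation-invariant ones such as $\kappa_i$.

**Lemma 5.** *Multiply the variances between each pair of distinct blocks by some number in $[0,1]$. Let $X$ consist of at most $p$ blocks, and let $U$ consist of the blocks within distance $w$ of $X$. Suppose all links touching $U$ are switched off. Let $\nu^U$ be the law of the system restricted to $U$, with free boundaries. Then, for all large $\ell$ and every function $F$ of $n$ replicas on $X$,*
$$
|\nu(F)-\nu^U(F)|\le C\|F\|_\infty e^{-cw}.
$$
*The constants depend on $n$ and $p$, but not on $\ell$, $w$ or $L$.*

*Proof.* Assume $\|F\|_\infty\le1$ and that $U$ is not the whole ring. For $1\le j\le w/3-1$, let $U_j$ consist of the blocks within distance $3j$ of $X$. Its boundary has at most $2p$ junctions. Only bonds between adjacent blocks cross it.

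Call this boundary *weak* if its near bonds satisfy $\sum|K_e|\le\varepsilon$. The constants $\varepsilon$ and $\ell_0$ will be fixed at the end, independently of $\ell$ and $w$. These events are independent, and their probabilities are bounded below. Outside probability $Ce^{-cw}$, there are therefore at least $k=\lfloor cw\rfloor$ weak boundaries. Condition on the near couplings of all the boundaries, select $k$ weak ones, and relabel their sets as $U_1\subset\dots\subset U_k$.

Draw replicas $1,\dots,n$ from the given system. Draw replicas $n+1,\dots,2n$ from the same system with the bonds across the boundary of $U$ removed. Let $\langle\cdot\rangle_0$ be their joint measure after also removing all bonds across the selected boundaries.

Let $W_j$ be the exponent of the bonds across boundary $j$, normalized as in Lemma 2, with the near bonds forming $W_0$. Let $Z$ and $Z'$ be the averages of $e^{\sum_jW_j}$ in the two cut systems. Put
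$$
Y_j=\prod_{a\le2n}e^{W_j(S^a)}-1,\qquad\Delta F=F(S^1,\dots,S^n)-F(S^{n+1},\dots,S^{2n}).
$$
The difference of the two Gibbs averages of $F$ is $\mathcal N/(ZZ')^n$, where
$$
\mathcal N=\Big\langle\Delta F\prod_j(1+Y_j)\Big\rangle_0=\Big\langle\Delta F\prod_jY_j\Big\rangle_0 .
$$
To see the last equality, take a term of the expansion that omits $Y_j$. Exchange the two groups of replicas inside $U_j$. This preserves the measure and every other $Y_{j'}$, and it reverses the sign of $\Delta F$. The term therefore vanishes.

To square $\mathcal N$, introduce a second set of $2n$ replicas, with factors $\tilde Y_j$. Set
$$
z_j=4n\varepsilon+\sum_{a,b\le4n}|R_j^{ab}|,
$$
where $R_j$ is formed from the non-near bonds across boundary $j$. By (9), averaging over these bonds gives $|\mathbb E\,Y_j\tilde Y_j|\le3(e^{z_j}-1)$.

Under $\nu_0$, the layers between selected boundaries are independent. Hence the $z_j$ with $j$ of a given parity are independent. Cauchy–Schwarz over the two parities, together with Lemma 2, gives
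$$
[\mathcal N^2]\le4\prod_j3\|e^{z_j}-1\|_2,\qquad
[Z^{-4n}],\ [Z'^{-4n}]\le C\prod_j\|e^{Cz_j}\|_2 ,
$$
where $C$ depends only on $n$.

The blocks next to a selected boundary are regular under $\nu_0$. Indeed, no remaining conditioned coupling touches them, and the two systems agree on all bonds that do. By Lemma 4(b) and Hölder's inequality, we can fix $\varepsilon$ small and $\ell_0$ large so that $3\|e^{z_j}-1\|_2\le1/8$ and $\|e^{Cz_j}\|_2\le2$. Then
$$
\big[|\mathcal N|(ZZ')^{-n}\big]\le C\,8^{-k/2}\,2^{k/2}=C\,2^{-k}.\qquad∎
$$

**Proof of Theorem 1.** We treat the two correlations together. Put $s=1$ and $\mathcal O=S_0\cdot S_r$ for the spin, or $s=3$ and $\mathcal O=\kappa_0\kappa_r$ for the chirality. Then $G(r)=\nu(F)$ with $F=\mathcal O^1\mathcal O^2$.

Choose scales
$$
r^{\gamma_1}\le\rho\le4r^{\gamma_1},\qquad\ell=\lfloor r^{\gamma_2}\rfloor,\qquad w=\lceil\ell^\delta\rceil,
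$$
with $0<\gamma_2\ll\gamma_1\ll1$ to be fixed. Let $\Omega_0=[-\rho,\rho]$, $\Omega_r=r+\Omega_0$ and $\Omega=\Omega_0\cup\Omega_r$. Choose the blocks so that $\Omega$ is a union of blocks, with $[-1,1]$ inside one block and $[r-1,r+1]$ inside another. Call these two blocks the *roots*.

Let $G^\Omega$ be the correlation after removing all bonds between $\Omega$ and its complement. We first prove that
$$
G(r)-G^\Omega(r)=O(r^{-2\sigma s-c}). \tag{16}
$$

Multiply the variances of each link $E$ by $t_E\in[0,1]$. For a function $F'$ of $n$ replicas, Gaussian integration by parts gives $\partial_{t_E}\nu(F')=\nu(F'\mathcal D_E^{(n)})$, where
$$
\mathcal D_E^{(n)}=\tfrac12\sum_{a,b\le n}R_E^{ab}-n\sum_{a\le n}R_E^{a,n+1}-\tfrac n2R_E^{n+1,n+1}+\tfrac{n(n+1)}2R_E^{n+1,n+2}.
$$
The constants $\delta_{ab}/3$ cancel in this combination.

For a list of links $\Gamma=(E_1,\dots,E_k)$, with repetitions allowed, put
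$$
F_\Gamma=F\prod_j\mathcal D_{E_j}^{(2j)},\qquad\omega(\Gamma)=\prod_j\omega_{E_j}.
$$
Blocks are regular for all values of the $t_E$. By Lemma 4(a) and the trivial bound on $R_E$,
$$
\nu(|F_\Gamma|)\le C_k\,\omega(\Gamma),\qquad\|F_\Gamma\|_\infty\le C_k\,\ell^{2k}\omega(\Gamma). \tag{17}
$$
Let $U(\Gamma)$ consist of the blocks within distance $w$ of a root or of an end of a link in $\Gamma$.

Fix a large integer $p$, and expand recursively from the empty list. Given a term with list $\Gamma$, assign one common parameter to all links that touch $U(\Gamma)$ and are still on. Apply Taylor's formula at parameter zero, with a remainder of order $p-|\Gamma|$.

- The zeroth-order term is final. In it, all links touching $U(\Gamma)$ are off.
- The other Taylor terms carry longer lists and are expanded again.
- The remainder carries lists of length $p$ and is left as it is.

Each list occurs at most once, because the list itself determines the stage at which each of its links was added. Its coefficient $c(\Gamma)$ is a product of inverse factorials that depends only on the list.

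Each added link touches the $U$ of its predecessors. There are at most $C_pw$ choices for that end, and summing $\omega_E$ over the other end gives $C\ell^{-2\delta}$. Each link thus contributes a factor at most $C_p\ell^{-\delta}$. By (17), the remainders total $O(\ell^{-\delta p})$. Applying Lemma 5 to the final terms costs $O(\ell^{2p}e^{-cw})$. Hence
$$
G(r)=\sum_{|\Gamma|<p}c(\Gamma)\,\nu^{U(\Gamma)}(F_\Gamma)+O(\ell^{-\delta p}). \tag{18}
$$
The same expansion holds for $G^\Omega$. The terms with $U(\Gamma)\subset\Omega$ are identical in the two expansions, so it suffices to bound the others.

Form a multigraph whose vertices are the maximal intervals of $U(\Gamma)$ and whose edges are the links of $\Gamma$. Each vertex has length at most $C_pw\ell\ll\rho$ and is connected to a root. Under $\nu^{U(\Gamma)}$, replica 1 may be transformed by any element of $O(3)$ on any union of vertices.

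Take a union that contains the first root but not the second, and suppose that fewer than $s$ edges leave it. We claim that the term vanishes.

For $s=1$, no edge leaves the union. Reversing replica 1 there changes the sign of $F_\Gamma$.

For $s=3$, expand $F_\Gamma$ into products over individual bonds. Average each product over $O\in O(3)$, acting on replica 1 in the union. Factors from internal bonds are invariant, and $F$ is multiplied by $\det O$. The remaining factors involve at most two of the transformed spins. Any two vectors in $\mathbb R^3$ are fixed by some reflection. Composing $O$ with that reflection shows that the average is zero.

By Menger's theorem, every nonzero term therefore has $s$ edge-disjoint paths between the roots. Each path contains a link spanning at least $r/2p$ sites. Mark one such link on each path. After the marked links are deleted, both pieces of each path are still attached to a root. Thus every vertex remains connected to a root.

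We may therefore sum over the unmarked links outward from the roots. Each gives a factor at most $C_p\ell^{-\delta}$, as before. Both ends of a marked link are then restricted to $C_pw$ blocks, so each marked link gives at most $C_pw^2(\ell/r)^{2\sigma}$. The number of markings and summation orders is bounded in terms of $p$.

If $U(\Gamma)\not\subset\Omega$, some unmarked link must span at least $\rho/2p$ sites. Its sum gains a further factor $C_p(\ell/\rho)^{2\sigma-1}$. We conclude that
$$
|G-G^\Omega|\le C_p\,(w^2\ell^{2\sigma})^s\,(\ell/\rho)^{2\sigma-1}\,r^{-2\sigma s}+C_p\,\ell^{-\delta p}.
$$
Given $\gamma_1$, choose $\gamma_2$ small and then $p$ large. This proves (16).

It remains to compute $G^\Omega$. Let $W=\sum_{i\in\Omega_0,\,j\in\Omega_r}K_{ij}S_i\cdot S_j$, and let $\langle\cdot\rangle_0$ be the measure with $W$ removed. The symmetry argument above gives $\langle\mathcal OW^k\rangle_0=0$ for $k<s$. Taylor's formula in the strength of $W$ yields
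$$
\langle\mathcal O\rangle=\frac1{s!}\langle\mathcal OW^s\rangle_0+O\Big(\Big(\sum_{i\in\Omega_0,\,j\in\Omega_r}|K_{ij}|\Big)^{s+1}\Big).
$$
The remainder has $L^2$ norm $O\big((\rho^2r^{-\sigma})^{s+1}\big)$.

Write $t_i=\langle S_0\cdot S_i\rangle_0$ and $t_{ijk}=\langle\kappa_0\,S_i\cdot(S_j\times S_k)\rangle_0$, and use primes for their analogues in $\Omega_r$. Rotation invariance gives
$$
\langle S_{0,\mu}S_{i,\mu'}\rangle_0=\tfrac13\delta_{\mu\mu'}t_i,\qquad
\langle\kappa_0S_{i,\mu}S_{j,\mu'}S_{k,\mu''}\rangle_0=\tfrac16\epsilon_{\mu\mu'\mu''}t_{ijk}.
$$
The leading terms for $s=1$ and $s=3$ are therefore
$$
\frac13\sum_{i,j}K_{ij}\,t_it'_j,\qquad
\frac16\sum_{\{i_1j_1,\,i_2j_2,\,i_3j_3\}}K_{i_1j_1}K_{i_2j_2}K_{i_3j_3}\,t_{i_1i_2i_3}\,t'_{j_1j_2j_3}.
$$
The second sum runs over unordered triples of distinct bonds, since a repeated bond gives zero.

The Gaussian monomials in each sum are orthogonal, and $t$, $t'$ and the couplings in $W$ are independent. Also $v_{ij}=v(r)(1+O(\rho/r))$ for these couplings. The mean squares thus have leading terms
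$$
\tfrac19\,v(r)\Big(\sum_i[t_i^2]\Big)^2,\qquad\tfrac1{216}\,v(r)^3\Big(\sum_{i,j,k}[t_{ijk}^2]\Big)^2 .
$$
By (5) and Gaussian interpolation, replacing $v$ by $u$ inside $\Omega_0$ changes each $[t^2]$ by $O(\rho L^{\alpha-1})$.

Put $N_1=9$, $N_3=216$ and $c_1=\min(\frac12,1-\alpha)$. Since $|t|\le1$, collecting the errors gives
$$
G^\Omega(r)/v(r)^s=M_s(\rho)^2/N_s+O(\rho^{16}r^{-c_1}).
$$
Fix $\gamma_1=c_1/32$. Together with (16), this gives
$$
G(r)/v(r)^s=M_s(\rho)^2/N_s+O(r^{-c})\qquad\text{for all }\rho\in[r^{\gamma_1},4r^{\gamma_1}]. \tag{19}
$$

The left side of (19) does not depend on $\rho$. Consequently $|M_s(\rho')^2-M_s(\rho)^2|\le C\rho^{-c}$ for $\rho\le\rho'\le2\rho$. Summing over dyadic scales shows that $M_s(\rho)^2$ converges at a power rate.

Finally, $M_1(\rho)\ge1$ and $M_3(\rho)\ge[\langle\kappa_0^2\rangle]^2$. Three isolated spins have $|\kappa_0|>1/2$ with positive probability. Attaching them to the chain costs a bounded variance, so Lemma 1 bounds $M_3(\rho)$ below uniformly in $\rho$. Both limits are therefore positive, and (19) gives (2). ∎

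The consequences for the $\sigma$–$T$ phase diagram are as follows. Wherever (P) holds, $G_{CG}/G_{SG}^3$ tends to $27M_3^2/(8M_1^6)$. The cube arises because three long bonds are needed to transmit a handedness, while one suffices for a spin. By (4), no CG phase reaches or crosses $\sigma=1$ at positive temperature. Both phase boundaries end at $(\sigma,T)=(1,0)$, contrary to the diagram of Ref. [3] and in agreement with the numerical finding of Ref. [4] at $\sigma=1$. Up to the logarithm, the bound in (4) has the form predicted for Ising spins [2,9].

Farther from $\sigma=1$ our conclusion is conditional, since the constant $c_0$ in the proof is very small. The values $\sigma=0.85$, $0.9$ and $0.95$, at which decoupling was reported, all exceed $5/6$. There, a chiral transition or a CG phase can occur only at temperatures where $f^{12}$ or $f^{11}$ fails to be $O(|h|^2)$, that is, where a spin response is already singular. We expect both responses to be finite above $T_{SG}$, but we have not derived this from boundedness of $\chi_{SG}$ alone. Nor have we proved that SG order implies CG order.

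The proof uses one-dimensional geometry in an essential way, so it does not decide the question for the short-range model in three dimensions. It does show that, in this chain, extrapolated crossings of $\xi_{CG}/L$ can indicate a transition at a temperature where the ratio in fact vanishes as in (3). This weakens the support that the chain was thought to give to decoupling in three dimensions.
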